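\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\SS{\mathbb S}

\title{Anosov flows on finite covers of toroidal 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed aspherical non-geometric $3$-manifold has a finite cover carrying an Anosov flow, provided that each of its hyperbolic pieces is finitely covered by the complement of some periodic orbits of a transitive pseudo-Anosov flow, including all the singular ones. This hypothesis holds for once-punctured torus bundles and, more generally, for manifolds with a veering triangulation. Nothing is assumed about the Seifert pieces or about the gluing maps. When the numbers of prongs are multiples of four, we also obtain Anosov flows on all gluings of such hyperbolic pieces, without passing to a cover. This gives Anosov flows on many fibered manifolds with reducible monodromy.
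\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context.}
A closed $3$-manifold carrying an Anosov flow is aspherical, and its fundamental group has exponential growth \cite{PT}. By a theorem of Ghys \cite{Gh}, it is not the product of a surface and a circle. These obstructions survive in all finite covers. Other known obstructions, for instance those found by Barbot on graph manifolds \cite{Ba}, depend on finer features of the manifold. One is thus led to the following question.

\begin{question}\label{q.virtual}
Which closed $3$-manifolds have a finite cover carrying an Anosov flow?
\end{question}

For hyperbolic manifolds this was asked by Potrie \cite[Question 8]{Po}. It is one of the motivations of the recent constructions of B\'eguin, Bonatti, Ma and Yu on fibered manifolds \cite{BBMY}; see also \cite[Question 7.5]{BST}. For the seven other geometries the answer is classical. The present paper deals with the remaining aspherical manifolds, the \emph{non-geometric} ones, which are made of hyperbolic and Seifert pieces glued along tori.

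Many Anosov flows have been built by gluing pieces: by Franks and Williams \cite{FW}, Bonatti and Langevin \cite{BL}, Barbot and Fenley \cite{BF}, B\'eguin, Bonatti and Yu \cite{BBY}, Paulet \cite{Pa}, and Pinsky and Salmoiraghi \cite{PS}. In these constructions the dynamics on the pieces comes first, and it restricts the gluing maps. For instance, the attractors and repellers of \cite{FW} induce foliations with Reeb components on the boundary tori, and the gluing has to make them parallel. In \cite{Pa,PS} it has to match periodic orbits lying on the boundary. Such conditions on slopes are not improved by passing to a cover. To make progress on Question~\ref{q.virtual}, one has to proceed in the opposite order.

\begin{problem}\label{q.gluing}
Given hyperbolic pieces, construct Anosov flows on the manifolds obtained from them by \emph{arbitrary} gluing maps.
\end{problem}

\subsection{Main results of the paper.}
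An orientation preserving pseudo-Anosov homeomorphism of a punctured orientable surface is \emph{fully punctured} if all the singularities of its foliations are at punctures. Consider its mapping torus, compactified by boundary tori. The stable prongs at the punctures trace, on each boundary torus, finitely many parallel simple closed curves. We call them the \emph{prong curves}. Their number is the \emph{prong number} of the torus, and their slope is its \emph{degeneracy slope}.

\begin{definition}\label{d.exterior}
A \emph{pseudo-Anosov exterior} is a compact $3$-manifold with non-empty boundary obtained from such a mapping torus by Dehn filling some of its boundary tori (possibly none), each along a slope which meets the union of the prong curves exactly twice.
\end{definition}

Here is the reason for the name. Take a transitive Anosov or pseudo-Anosov flow on a closed orientable $3$-manifold, and remove a non-empty finite set of periodic orbits containing all the singular ones. By the existence of Birkhoff sections \cite{Fr,Br2}, the result is a pseudo-Anosov exterior. In particular, every orientable manifold with a veering triangulation is one \cite[Theorem 5.1]{AT}. Our main result is the following.

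\begin{theorem}\label{t.virtual}
Let $M$ be a closed aspherical non-geometric $3$-manifold. Assume that every hyperbolic piece of $M$ has a finite cover which is a pseudo-Anosov exterior. Then a finite cover of $M$ carries an Anosov flow.
\end{theorem}

This settles Question~\ref{q.virtual} for the manifolds concerned.

\begin{corollary}\label{c.classification}
Let $M$ be a closed non-hyperbolic $3$-manifold all of whose hyperbolic pieces are finitely covered by pseudo-Anosov exteriors. Then $M$ has a finite cover carrying an Anosov flow if and only if $M$ is aspherical and is not modelled on $\mathbb E^3$, $\mathrm{Nil}$ or $\mathbb H^2\times\RR$.
\end{corollary}

Covers are needed in Theorem~\ref{t.virtual} mainly to meet a divisibility condition. When this condition already holds, the same construction solves Problem~\ref{q.gluing} on the manifold itself.

\begin{theorem}\label{t.gluing}
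Consider finitely many pseudo-Anosov exteriors. Assume that all their boundary tori have prong number divisible by $4$, and that all their filled tori have prong number $2$. Then every closed orientable manifold $M$ obtained by gluing their boundary tori in pairs carries an Anosov flow.

Assume moreover that, on each gluing torus, the degeneracy slopes of the two sides are distinct. Then, for every choice of co-orientations of these tori, the flow can be chosen positively transverse to them. It is transitive if the pieces are hyperbolic and the resulting oriented dual graph is strongly connected.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item We fall short of a complete answer to Question~\ref{q.virtual}. We do not know whether every cusped hyperbolic $3$-manifold is finitely covered by a pseudo-Anosov exterior, and we prove nothing about closed hyperbolic manifolds.
\item Theorem~\ref{t.virtual} does not assert transitivity in general; see Addendum~\ref{a.transitive} for a case where it holds.
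\item The new content of Theorem~\ref{t.virtual} concerns hyperbolic pieces. On Seifert pieces, our construction is a contact version of that of Barbot and Fenley \cite{BF}.
\end{enumerate}
\end{remarks}

\subsection{Examples and discussion}

\begin{example}
Hyperbolic once-punctured torus bundles are pseudo-Anosov exteriors. So Theorem~\ref{t.virtual} applies to every non-geometric manifold made of such bundles and of Seifert pieces, in particular to all gluings of two figure-eight knot complements. Anosov flows on some particular gluings of these two pieces were constructed in \cite{FW,PS}. Since the hypothesis only involves commensurability classes, the pieces may also be arbitrary cusped arithmetic manifolds over $\mathbb Q(\sqrt{-1})$, $\mathbb Q(\sqrt{-3})$ or $\mathbb Q(\sqrt{-7})$: each of these classes contains a once-punctured torus bundle \cite{BMR}.
\end{example}

\begin{example}
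Let $\psi$ be a reducible mapping class of infinite order of a closed surface of genus at least two. If the pseudo-Anosov components of $\psi$ have no interior singularity, then the mapping torus of $\psi$ has a finite cover carrying an Anosov flow. This covers every mapping class of infinite order in genus two which preserves a separating curve. The mapping torus of $\tau_d^{-2}$, the starting point of \cite{BBMY}, is of this type.
\end{example}

\begin{example}
Lift a power of a linear Anosov map to a double cover of the torus branched over two fixed points, so that the lift fixes all the prongs. Removing the two branch points gives an exterior with two boundary tori of prong number $4$. By Theorem~\ref{t.gluing}, \emph{every} orientable manifold obtained by gluing these two tori to each other carries an Anosov flow, which can be taken transitive unless the gluing matches the degeneracy slopes. Among these manifolds are the mapping tori of the classes $\psi\tau^n$, $n\in\ZZ$, in genus three. Here $\psi$ is induced by the lift, and $\tau$ is the Dehn twist along the gluing curve.
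\end{example}

The idea of the proofs is as follows. We keep the suspension flow on most of each hyperbolic piece. Near a boundary torus, this flow is invariant under a circle action whose orbits have the degeneracy slope. There we replace it by another invariant flow, with finitely many new periodic orbits. The new flow leaves the piece through a torus near which it is invariant under \emph{all} translations. Two such ends can be joined by a portion of an Anosov suspension, whatever their relative slopes. Hyperbolicity is certified by Hozoori's local criterion in terms of contact forms \cite{Ho}, which was used for other gluing constructions in \cite{PS,BST}. For circle-invariant forms, this criterion splits into two linear problems on a surface, which we solve one after the other.

\subsection{Organization of the paper}
Section~\ref{s.pairs} recalls Hozoori's criterion. Section~\ref{s.invariant} is the technical heart of the paper: it produces circle-invariant solutions from a system of curves on a surface, which we call a net. In Section~\ref{s.nets} we construct the nets that we need and explain how to glue along tori. Theorem~\ref{t.gluing} is proved in Section~\ref{s.assembly}, and Theorem~\ref{t.virtual} in Section~\ref{s.covers}.

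\section{Adapted pairs of contact forms}\label{s.pairs}

This section reduces the construction of an Anosov flow to a local problem on $1$-forms. The link between Anosov flows and pairs of contact structures goes back to Mitsumatsu \cite{Mi} and Eliashberg--Thurston \cite{ET}. The version below is due to Hozoori \cite{Ho}.

\begin{definition}
A pair $(\alpha,\beta)$ of smooth $1$-forms on an oriented $3$-manifold is \emph{adapted} if
\[
\alpha\wedge d\alpha>0,\qquad \beta\wedge d\alpha=0,\qquad \beta\wedge d\beta<0 .
\]
An \emph{adapted structure} is a family of adapted pairs, defined on open sets covering the manifold, any two of which are locally related by a change $(\alpha,\beta)\mapsto(\pm\alpha,u\beta)$ with $u$ a nowhere vanishing function.
\end{definition}

These changes preserve the three conditions, and so does the multiplication of $\alpha$ by a non-zero constant. The middle equation says that the Reeb field $R$ of $\alpha$ lies in $\ker\beta$. Hence $\alpha\wedge\beta\neq0$, and an adapted structure defines a line field $\ker\alpha\cap\ker\beta$.

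\begin{proposition}[Hozoori]\label{p.hozoori}
On a closed manifold with an adapted structure, every non-singular vector field $X$ tangent to $\ker\alpha\cap\ker\beta$ is Anosov. In particular, the manifold or a double cover of it carries an Anosov flow.
\end{proposition}

\begin{proof}
We recall the short argument. After lifting to a finite cover, the structure is given by a single pair. The form $i_Xd\alpha$ vanishes on $X$ and $R$, and $i_Xd\beta$ vanishes on $X$. So there are functions $h,k,m$ with
\[
\mathcal L_X\alpha=h\beta,\qquad \mathcal L_X\beta=k\alpha+m\beta .
\]
We have $i_X(\alpha\wedge d\alpha)=-h\,\alpha\wedge\beta$ and $i_X(\beta\wedge d\beta)=k\,\alpha\wedge\beta$. As the two volume forms have opposite signs, $hk>0$. Changing the sign of $\beta$ if necessary, we assume $h,k>0$.

Let a vector $v\in TM/\RR X$ evolve under the flow. Its coordinates $a=\alpha(v)$, $b=\beta(v)$ satisfy $\dot a=hb$ and $\dot b=ka+mb$. The flow therefore enters the cone $\{ab\geq0\}$ transversally along both sides. By compactness, there is $c>0$ such that every time $t\geq1$ map sends this cone into $\{c\leq b/a\leq 1/c\}$. In the latter cone, $\dot a/a\geq c\min h>0$. The same holds for $\{ab\leq0\}$ in backward time. Thus the flow on $TM/\RR X$ is hyperbolic, which on a closed manifold means that $X$ is Anosov \cite{Do}.
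\end{proof}

\section{Circle-invariant adapted pairs}\label{s.invariant}

Our goal here is to extend a circle-invariant adapted pair, given near infinity, to a whole circle bundle, with a normal form near the boundary.

Let $\Sigma$ be a compact connected oriented surface from which some boundary components have been deleted. The deleted components give the \emph{ends} of $\Sigma$, and we call the remaining ones its \emph{holes}. We write $\SS^1=\RR/\ZZ$ and give $\Sigma\times\SS^1$ the product orientation. As in Lutz's work \cite{Lu}, we write invariant forms as
\[
\alpha=f\,dt+\theta,\qquad \beta=g\,dt+\eta ,
\]
where $f,g$ are functions and $\theta,\eta$ are $1$-forms on $\Sigma$. The pair is adapted if and only if
\begin{align}
f\,d\theta+\theta\wedge df&>0,\tag{A}\\
g\,d\theta+\eta\wedge df&=0,\tag{B}\\
g\,d\eta+\eta\wedge dg&<0.\tag{C}
\end{align}
Once $f$ and $g$ are chosen, (A) is linear in $\theta$. Once $\theta$ is chosen too, (B) is affine and (C) is linear in $\eta$.

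An invariant adapted pair, defined over a neighbourhood of an end, has \emph{order $n$} if $(f,g)$ is an $n$-fold covering of the complement of a round disc centered at the origin of $\RR^2$. The curves $\{f=0\}$ and $\{g=0\}$ then cut this neighbourhood into $4n$ \emph{quadrants}. Assume that such a pair is given at each end.

\begin{definition}\label{d.net}
A \emph{net} is a pair of transverse, properly embedded $1$-manifolds $\Gamma_b$ (black) and $\Gamma_w$ (white) in $\Sigma$, disjoint from the holes, together with signs for $f$ and $g$ on each component (\emph{face}) of their complement, such that:
\begin{enumerate}
\item the sign of $f$ changes exactly across $\Gamma_b$, and the sign of $g$ exactly across $\Gamma_w$;
\item near the ends, $\Gamma_b=\{f=0\}$, $\Gamma_w=\{g=0\}$, and the signs are those of the given functions;
\item every component of $\Gamma_b$ meets $\Gamma_w$, and conversely;
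\item each face is either an annulus bounded by a hole and a cycle of edges, or a polygon with a single vertex at infinity, containing exactly one quadrant.
\end{enumerate}
Here the \emph{vertices} are the points of $\Gamma_b\cap\Gamma_w$, and the \emph{edges} are the arcs and rays into which they cut the curves.
\end{definition}

Nets are a version, for surfaces with ends, of the fat graphs used in \cite{BF}.

\begin{proposition}\label{p.extension}
Assume that $\Sigma$ has a net, and let $L>0$. There is an invariant adapted pair on $\Sigma\times\SS^1$ which agrees with the given pairs near the ends and has the following form near each hole. The functions $f,g$ have the signs prescribed by the net, and there are coordinates $(\varphi,s)\in\SS^1\times(1,2)$, with $s$ increasing towards the hole and $d\varphi\wedge ds>0$, in which
\begin{equation}\label{e.normal}
\alpha=\operatorname{sign}(f)\,\big(s\,dt+A(s)\,d\varphi\big),\qquad \beta=g\,\big(dt+A'(s)\,d\varphi\big),
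\end{equation}
where $A>L$, $A'<-LA$ and $A''>0$.
\end{proposition}

The rest of the section is the proof. We choose first $f$ and $g$, then $\theta$, then $\eta$. The form $\theta$ will be corrected along arcs transverse to the level curves of $f$, and the form $\eta$ along the level curves themselves.

\subsection{The functions $f$ and $g$}
Let $\widehat\Sigma$ be obtained by attaching a half-infinite cylinder to each hole. By a \emph{level curve} of $f$ we mean a connected component of a level set from which the critical points have been removed.

\begin{lemma}\label{l.fg}
There are smooth functions $f,g$ on $\widehat\Sigma$, with regular zero sets $\Gamma_b,\Gamma_w$ and with the prescribed signs, which agree with the given functions near the ends of $\Sigma$ and have the following properties.
\begin{enumerate}
\item The critical points of $f$ are finitely many saddles. Each has a positively oriented chart in which $f=c+xy$ and $g=\pm(x+cy)$, with $c\in\{-1,1\}$.
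\item Away from the saddles, $\Gamma_w$ is transverse to the level curves.
\item Every regular point lies in the interior of a compact arc which avoids the saddles, is transverse to the level curves, and goes from $\{f<0\}$ to $\{f>0\}$.
\item In the face of each hole, $\{|f|>1\}$ is a cylinder foliated by closed level curves, and bounded by a cycle of saddles and separatrices. Outside these cylinders, every level curve meets $\Gamma_w$ or is a separatrix of a saddle.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify each black edge $e$ with $[0,1]$ or $[0,\infty)$, and consider the vertical strip $e\times\RR$, on which $f$ is the second coordinate. We glue the sides of these strips, preserving $f$. We describe the gluing in $\{f\geq0\}$; it is symmetric in $\{f\leq0\}$.

Let $w$ be a white edge on the positive side. If $w$ is a ray starting at a vertex $v$, we glue the two strips adjacent to $v$ along $v\times[0,\infty)$. This half-line represents $w$. If $w$ joins two vertices $v,v'$, we glue the two strips adjacent to $v$ along $v\times[0,1]$, and likewise at $v'$. Then, for each of the two faces adjacent to $w$, we glue $v\times[1,\infty)$ to $v'\times[1,\infty)$ in the strips of the black edges which precede and follow $w$ along this face. This creates a cone point of angle $4\pi$ at height $1$. The edge $w$ is represented by the two vertical segments descending from this point.

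Each face of the net is now reproduced by the half-strips over its black edges, so the resulting flat surface can be identified with $\widehat\Sigma$. Near an end of order $n$, it consists of $2n$ half-planes, each containing one vertical white ray. Sliding points horizontally, we arrange that $f$ is the given function there. The square root of the flat coordinate at a cone point gives, after scaling, a chart in which $f=c+xy$ and $\Gamma_w=\{x+cy=0\}$. We choose for $g$ any function with the required zero set and signs, and with the required expressions near the saddles and the ends.

Items (1) and (2) are clear, and (3) is obtained with almost vertical arcs. For (4), note that every black edge has a vertex. Hence every horizontal line of height $|f|<1$ meets $\Gamma_w$, and every horizontal line of height $\pm1$ reaches a white ray or a saddle. In a polygonal face, a horizontal line of height $|f|>1$ crosses the successive strips and reaches the white ray of the face. In the face of a hole, it closes up.
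\end{proof}

We fix a positive area form $\omega$, equal to $dx\wedge dy$ near the saddles. We define a vector field $H$ by $du\wedge df=(Hu)\,\omega$ for all functions $u$. It is tangent to the level curves, and equals $x\partial_x-y\partial_y$ near a saddle. A direct computation gives:

\begin{fact}\label{f.saddle}
Near a saddle, the forms $\theta=\frac c2(x\,dy-y\,dx)$ and $\eta=\pm(dy-c\,dx)$ satisfy $d\theta=c\,\omega$. For these forms, the left-hand sides of {\rm(A)}, {\rm(B)} and {\rm(C)} are $\omega$, $0$ and $-2\omega$.
\end{fact}

\subsection{The form $\theta$}
Let $\Sigma_2$ be $\widehat\Sigma$ with the parts $\{|f|>2\}$ of the cylinders removed. For a cylinder and $s\in(1,2)$, we denote by $A(s)$ the integral of $\theta$ over the circle $\{|f|=s\}$, oriented by $H$.

\begin{lemma}\label{l.theta}
There is a form $\theta$ satisfying {\rm(A)} on $\Sigma_2$, which is the given form near the ends and the form of Fact~\ref{f.saddle} near the saddles. In each cylinder, $A$ is bounded, $A>L$, and $A'(s)\to-\infty$ as $s\to1$.
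\end{lemma}

\begin{proof}
Start with any form $\theta_0$ having the required expressions near the ends and the saddles. The subset $K$ of $\Sigma_2$ where (A) fails is compact and contains no saddle.

Let $z$ be a regular point. A thin neighbourhood of an arc through $z$ given by Lemma~\ref{l.fg}(3) has coordinates $(\tau,f)$ with $d\tau\wedge df>0$. Set
\[
\theta_z=\chi(\tau)\,\mu(f)\,d\tau ,
\]
where $\chi,\mu\geq0$ are bump functions, $\chi\mu>0$ at $z$, and $f\mu'(f)\leq0$. Such a $\mu$ exists because the arc goes from negative to positive values of $f$. The form $\theta_z$ has compact support, disjoint from the saddles, and
\[
f\,d\theta_z+\theta_z\wedge df=\chi(\tau)\big(\mu(f)-f\mu'(f)\big)\,d\tau\wedge df .
\]
This is non-negative everywhere and positive at $z$. Adding to $\theta_0$ large multiples of finitely many forms $\theta_z$, we obtain (A) on $K$ without losing it elsewhere. Next, in each cylinder, take $z$ with $|f(z)|=2$ and add a large multiple of $\theta_z$. This makes $A>L$ on $(1,2)$. The function $A$ is bounded because the circles have bounded length.

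Write $d\theta=\rho\,\omega$. By Stokes' formula, $A'(s)$ is the integral of $-\operatorname{sign}(f)\rho$ over the circle $\{|f|=s\}$, parametrized by the flow of $H$. Near the saddles on the boundary of the cylinder, we have $\operatorname{sign}(f)\rho=1$. As $s\to1$, the time spent near these saddles tends to infinity, while the remaining time stays bounded. So $A'(s)\to-\infty$.
\end{proof}

\subsection{The form $\eta$}
For $\varepsilon>0$, let $\Sigma_{1+\varepsilon}$ be $\widehat\Sigma$ with the parts $\{|f|>1+\varepsilon\}$ of the cylinders removed.

\begin{lemma}\label{l.eta}
For some $\varepsilon>0$, there is a form $\eta$ satisfying {\rm(B)} and {\rm(C)} on $\Sigma_{1+\varepsilon}$, which is the given form near the ends.
\end{lemma}

\begin{proof}
Equation (B) can be solved near every regular point of $f$, and its solutions can be patched by a partition of unity. So it has a solution $\eta_0$ which is the given form near the ends and the form of Fact~\ref{f.saddle} near the saddles. For every function $k$, the form $\eta_0+k\,df$ is another solution. Write the left-hand side of (C) as $E(\eta)\,\omega$. Then
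\begin{equation}\label{e.E}
E(k\,df)=g\,Hk-k\,Hg=g^2\,H(k/g),
\end{equation}
the last expression being valid where $g\neq0$.

\emph{First step: the separatrices which do not meet $\Gamma_w$.} Let $\sigma$ be one of them, parametrized by the flow of $H$. Each end of $\sigma$ tends to a saddle or to an end of $\Sigma$. Hence the function $b=E(\eta_0)/g^2$ is negative on $\sigma$ outside a compact segment. At least one end of $\sigma$ tends to a saddle, in infinite time, and there $E(\eta_0)=-2$ and $g\to0$. So $\int_\sigma b=-\infty$. It follows that there is a compactly supported function $v$ on $\sigma$ with $\int_\sigma v=0$ and $v+b<0$. Let $u$ be its compactly supported primitive. Extend $gu$ to a function $k_\sigma$ with compact support, disjoint from the saddles and from the other separatrices. By \eqref{e.E},
\[
E(\eta_0+k_\sigma\,df)=g^2(b+v)<0\quad\text{along }\sigma .
\]
Doing so for all such separatrices, we get a solution $\eta_1$ of (B) which satisfies (C) on them, at the saddles and near the ends. In particular it satisfies (C) on the boundary of each cylinder, hence on the part $\{1\leq|f|\leq1+\varepsilon\}$ of each cylinder if $\varepsilon$ is small.

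\emph{Second step: the other level curves.} The subset $K$ of $\Sigma_{1+\varepsilon}$ where $E(\eta_1)\geq0$ is compact. By Lemma~\ref{l.fg}(4), each $z\in K$ lies on a level curve which meets $\Gamma_w$. Take a segment of this curve containing in its interior both $z$ and a point of $\Gamma_w$, and meeting $\Gamma_w$ only once. By Lemma~\ref{l.fg}(2), a thin neighbourhood of the segment has coordinates $(\tau,f)$ with $H\tau>0$ and $\Gamma_w=\{\tau=0\}$. The function $g/\tau$ is smooth and does not vanish there. Set
\[
k_z=\chi(f)\,\mu(\tau)\,g/\tau ,
\]
where $\chi,\mu\geq0$ are bump functions, $\chi\mu>0$ at $z$, and $\tau\mu'(\tau)\leq0$. By \eqref{e.E},
\[
E(k_z\,df)=\chi(f)\,(g/\tau)^2\,\big(\tau\mu'(\tau)-\mu(\tau)\big)\,H\tau .
\]
This is non-positive everywhere and negative at $z$. We conclude by adding to $\eta_1$ large multiples of finitely many forms $k_z\,df$.
\end{proof}

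\subsection{The normal form near the holes}

\begin{proof}[End of the proof of Proposition~\ref{p.extension}]
Consider one cylinder. Changing the sign of $\alpha$, we may assume that $f=s>0$ on it. By Lemma~\ref{l.theta}, there is an interval $J\subset(1,1+\varepsilon)$ on which $A'<-LA$. Choose coordinates $(\varphi,s)\in\SS^1\times J$ on the corresponding annulus, with $d\varphi\wedge ds>0$. There $g\neq0$, and in terms of $\kappa=\eta/g$ our conditions read
\begin{equation}\label{e.annulus}
s\,d\theta+\theta\wedge ds>0,\qquad d\theta+\kappa\wedge ds=0,\qquad d\kappa<0 .
\end{equation}
Integrate them in $\varphi$. We find that $A-sA'>0$, that the integral of $\kappa$ over the circle of level $s$ is $A'(s)$, and that $A''>0$. Hence the forms $\bar\theta=A\,d\varphi$ and $\bar\kappa=A'\,d\varphi$ also satisfy \eqref{e.annulus}.

It remains to interpolate. Let $\nu$ be $\theta-\bar\theta$ or $\kappa-\bar\kappa$. It has zero integral on each level circle, so there is a function $u$ with $(\nu-du)\wedge ds=0$. Let $\chi:J\to[0,1]$ be equal to $1$ near the left end of $J$ and to $0$ near its right end, and put $\nu_\chi=\chi\nu+\chi'u\,ds$. Then
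\[
d\nu_\chi=\chi\,d\nu,\qquad \nu_\chi\wedge ds=\chi\,\nu\wedge ds .
\]
Consider the forms $\bar\theta+(\theta-\bar\theta)_\chi$ and $\bar\kappa+(\kappa-\bar\kappa)_\chi$. For them, the three left-hand sides in \eqref{e.annulus} are convex combinations of those for $(\theta,\kappa)$ and for $(\bar\theta,\bar\kappa)$. So they satisfy \eqref{e.annulus}. We use them on the annulus, and cut the cylinder at a level near the right end of $J$. Having done so in every cylinder, we are left with a copy of $\Sigma$.
\end{proof}

We record the direction of the line field near a hole. Orient it by the vector field $X$ such that $i_X(\alpha\wedge d\alpha)=\alpha\wedge\beta$. From \eqref{e.normal} we get $ds\wedge\alpha\wedge\beta=-\operatorname{sign}(f)\,g\;\alpha\wedge d\alpha$. Thus:

\begin{fact}\label{f.direction}
The vector field $X$ is transverse to the boundary torus over each hole. It points outwards if $fg<0$ there, and inwards if $fg>0$.
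\end{fact}

\section{Construction of nets and gluing along tori}\label{s.nets}

We first describe the three nets that we will use. We then glue two circle bundles along a torus. This is done at the level of nets when their fibers are parallel, and at the level of forms when they are not.

\subsection{Three nets}

\begin{example}\label{ex.plane}
If $\Sigma$ is a plane and its end has order $1$, a black line and a white line crossing once form a net.
\end{example}

\begin{example}\label{ex.sphere}
Two great circles cut the sphere into four faces. Making a hole in each face, we get a net on the four-holed sphere. It lifts to a net on every finite cover of this surface.
\end{example}

The third net is the one which accounts for the divisibility by $4$ in Theorem~\ref{t.gluing}.

\begin{lemma}\label{l.collar}
Let $\Sigma$ be an annulus with one hole and one end of even order $n=2m$. Then $\Sigma$ has a net, and the sign of $fg$ on the face of the hole can be prescribed.
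\end{lemma}

\begin{proof}
View $\Sigma$ as a plane minus an open disc. Around the disc, draw a curvilinear polygon with $2m$ sides, alternately black and white. Prolong each side beyond both of its endpoints by rays going to infinity. We take these $4m$ rays disjoint and outside the polygon, so that each corner becomes a transverse crossing. Now select every second corner. Cross each of the two rays leaving a selected corner by a line of the other colour which meets nothing else. This adds $2m$ lines, so that $8m=4n$ rays go to infinity in all.

Every unbounded face has one or three corners, so its two rays have different colours. The colours therefore alternate at infinity. After an isotopy, the rays coincide with $\{f=0\}$ and $\{g=0\}$. A properly embedded $1$-manifold cuts the plane into regions which can be given alternating signs. Hence the signs of $f$ and $g$ extend to all the faces, and we have a net.

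Finally, the end has a reflection which preserves $f$ and changes $g$ into $-g$. Extend it to $\Sigma$. The image of our net, with the sign of $g$ reversed, is a net for which $fg$ has the opposite sign at the hole.
\end{proof}

\subsection{Gluing with parallel fibers}

\begin{lemma}\label{l.sum}
Let $\Sigma_1,\Sigma_2$ be two disjoint surfaces with nets, and let $F_i$ be the face of a hole $c_i$ of $\Sigma_i$. Assume that $f$ has opposite signs, and $g$ the same sign, on $F_1$ and $F_2$. Then the surface obtained by gluing $c_1$ to $c_2$ has a net.
\end{lemma}

\begin{proof}
Cap off $c_1$ and $c_2$ by discs, so that $F_1$ and $F_2$ become discs. The glued surface is the connected sum of the capped surfaces. Up to a compactly supported diffeomorphism, we can form this sum at any points we like.

Choose a black edge $e_i$ of $F_i$, and let $F_i'$ be the face on its other side. We have $F_i'\neq F_i$, because $f$ changes sign across $e_i$. Remove a small disc centered on $e_i$. Glue the two resulting circles so that the half-circle in $F_1$ goes to the half-circle in $F_2'$, and the one in $F_1'$ to the one in $F_2$. The four halves of $e_1$ and $e_2$ form two new black edges. The new faces are obtained by attaching the disc $F_1$ to $F_2'$, and the disc $F_2$ to $F_1'$, along arcs. So they have the same types as $F_2'$ and $F_1'$. The signs match by hypothesis.
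\end{proof}

\subsection{Gluing with non-parallel fibers}
Consider two oriented trivialized circle bundles, glued along a boundary torus $T$ by an orientation reversing map. Let $h_1,h_2\in H_1(T)$ be the classes of the fibers, and $\sigma_1,\sigma_2$ the classes of the boundary curves of the two base surfaces. Assume that $h_1\neq\pm h_2$. We can write
\[
h_2=\pm\Delta\sigma_1+m_1h_1,\qquad h_1=\pm\Delta\sigma_2+m_2h_2,\qquad \Delta\geq1 .
\]
Set $m_0=\max(|m_1|,|m_2|)$.

\begin{lemma}\label{l.neck}
Suppose that both sides carry adapted pairs which have the form \eqref{e.normal} near $T$, with $L\geq2m_0+4$. After inserting $T\times[0,1]$ between the two sides, these pairs extend to an adapted structure whose line field is transverse to the inserted tori.
\end{lemma}

\begin{proof}
After an isotopy, the gluing map is linear in the coordinates $(\varphi,t)$. Identify $H^1(T;\RR)$ with the constant $1$-forms on $T$, and let $r$ be a transverse coordinate, increasing from side $1$ to side $2$. For a curve $a(r)$ in $H^1(T;\RR)$, the forms $\alpha=a(r)$ and $\beta=a'(r)$ satisfy
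\[
\alpha\wedge d\alpha=-dr\wedge a\wedge a',\qquad \beta\wedge d\alpha=0,\qquad \beta\wedge d\beta=-dr\wedge a'\wedge a'' .
\]
So this pair is adapted if and only if $\det(a,a')$ has the sign dictated by the orientation, and $\det(a',a'')$ has the opposite sign. Its line field is then $\RR\partial_r$. Up to the allowed changes, the forms \eqref{e.normal} are of this type. We thus have to join two arcs in the plane $H^1(T;\RR)$.

Use the coordinates $p=a(h_1)$ and $q=a(h_2)$. Choose the sign of $\alpha$ on side $1$ so that $p=s$. Replacing $h_2$ by $-h_2$ if necessary, we get $q=\Delta A_1(s)\pm m_1s$ there. The first arc is therefore the graph of a positive, decreasing, strictly convex function $q(p)$. Along it $\det(a,a')<0$, so this is the sign dictated by the orientation.

On side $2$, choose the sign of $\alpha$ so that $q=s$. Then $p=\epsilon\,(\Delta A_2(s)\pm m_2s)$ for some $\epsilon\in\{-1,1\}$. As $s$ decreases with $r$ on this side, $\det(a,a')$ has the sign of $-\epsilon(A_2-sA_2')$. Hence $\epsilon=1$, and the second arc is also the graph of a positive, decreasing, strictly convex function.

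Let $(p_1,q_1)$ and $(p_2,q_2)$ be the two endpoints to be joined. We have $p_1,q_2\in(1,2)$ and $q_1,p_2>L-2m_0\geq4$. The inequalities $A_i'<-LA_i$ give $dq/dp<-q_1$ at the first endpoint and $dp/dq<-p_2$ at the second. On the other hand, the slope of the chord satisfies
\[
-q_1<\frac{q_2-q_1}{p_2-p_1}<-\frac1{p_2}.
\]
It thus lies strictly between the slopes of the two tangents. Consequently the two arcs extend to the graph of a smooth function $q(p)$ with $q>0$, $q'<0$ and $q''>0$. Along this graph, $\det(a,a')=pq'-q<0$ and $\det(a',a'')=q''>0$, as required.
\end{proof}

\section{Proof of Theorem~\ref{t.gluing}}\label{s.assembly}

We now describe the standard adapted structure on a fully punctured mapping torus, and connect it to the structures built above.

\subsection{The suspension near a boundary torus}\label{ss.sol}
Let $\psi$ be a fully punctured pseudo-Anosov map of a punctured surface $S$, with stretch factor $\lambda$. The surface has flat coordinates $(x,y)$, defined up to translation and a common sign, in which $\psi$ has linear part $\pm\operatorname{diag}(\lambda,\lambda^{-1})$. Write the open mapping torus as the quotient of $S\times\RR$ by $(z,t)\mapsto(\psi(z),t-\log\lambda)$. Given an orientation of it, choose the coordinates so that $dx\wedge dy\wedge dt>0$. The forms
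\[
\alpha=e^t\,dx+e^{-t}\,dy,\qquad \beta=e^t\,dx-e^{-t}\,dy
\]
are defined on the quotient up to a common sign. They satisfy $d\alpha=dt\wedge\beta$, $d\beta=dt\wedge\alpha$ and $\alpha\wedge\beta=-2\,dx\wedge dy$. So they define an adapted structure. Its line field is $\RR\partial_t$, and is oriented by $\alpha\wedge\beta$.

Center the coordinates at a puncture, and set $u=e^tx$, $v=e^{-t}y$ and $r=\sqrt{u^2+v^2}$. Then
\begin{equation}\label{e.cusp}
\alpha=(v-u)\,dt+d(u+v),\qquad \beta=-(u+v)\,dt+d(u-v).
\end{equation}
In the coordinates $(u,v)$, the first return of $\psi$ to the puncture is a rotation of a flat cone. Let $C$ be the mapping torus of this rotation on the whole cone minus its apex. A neighbourhood of the corresponding cusp of our mapping torus is identified with a subset $\{r<r_0\}$ of $C$, and \eqref{e.cusp} defines an adapted structure on all of $C$.

Translation in $t$, with $u$ and $v$ fixed, induces a free circle action on $C$ which preserves \eqref{e.cusp}. The prong curves are orbits of this action. The quotient is a punctured cone of angle $p\pi$, where $p$ is the prong number. When $p$ is even, $u$ and $v$ are single-valued. We obtain:

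\begin{fact}\label{f.cusp}
If the prong number is $p=2n$, then \eqref{e.cusp} is an invariant adapted pair on the circle bundle $C$, and has order $n$ at the end $r\to\infty$. The dilation $D_\delta(u,v,t)=(\delta u,\delta v,t)$ of $C$ multiplies both forms by $\delta$.
\end{fact}

\subsection{Assembling the pieces}
The next statement allows Seifert pieces, in view of Section~\ref{s.covers}.

\begin{proposition}\label{p.assembly}
Let $M$ be a closed oriented $3$-manifold, cut by tori into pieces of the following two kinds:
\begin{itemize}
\item[(H)] pseudo-Anosov exteriors whose boundary tori have prong number divisible by $4$, and whose filled tori have prong number $2$;
\item[(S)] products $F\times\SS^1$, where $F$ is a finite cover of the four-holed sphere.
\end{itemize}
Assume that the fibers are not parallel along any torus with pieces of kind {\rm(S)} on both sides. Then $M$ has an adapted structure.
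\end{proposition}

\begin{proof}
\emph{Step 1: circle bundles with nets.} For each boundary torus of a piece of kind (H), consider the \emph{collar} $C\cap\{r\geq1\}$. Its base is an annulus with one hole and one end of even order, so it has a net by Lemma~\ref{l.collar}.

For each filled torus, consider the union of $C\cap\{r\geq1\}$ and the filling solid torus. The filling slope meets each of the two prong curves once, so the circle action extends freely to the solid torus. The base is a plane with an end of order $1$, and has a net by Example~\ref{ex.plane}.

Finally, the base of each piece of kind (S) has a net by Example~\ref{ex.sphere}.

\emph{Step 2: parallel fibers.} Each cutting torus of $M$ corresponds to two boundary tori of these bundles. When the two fibers are parallel, we glue the bundles into a single one. By hypothesis, one of the two sides is then a collar, and a collar takes part in only one gluing. So each operation attaches a new collar to another connected bundle. On this collar we are free to reverse the circle action, and to change the signs of $\alpha$ and $\beta$. We can therefore meet the sign condition of Lemma~\ref{l.sum}, and the glued base has a net.

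\emph{Step 3: non-parallel fibers.} All the bundles obtained are trivial, as their bases are not closed. Choose trivializations. Then choose $L$ large enough for Lemma~\ref{l.neck} to apply at all the remaining cutting tori. Apply Proposition~\ref{p.extension} to each bundle, the pairs at the ends being given by \eqref{e.cusp}. Join the bundles by Lemma~\ref{l.neck}. We get a manifold $W$, possibly disconnected, with an adapted structure. For $R$ large, this structure coincides with \eqref{e.cusp} on the part $\{r>R\}$ of each end of $W$.

\emph{Step 4: insertion in the mapping tori.} Choose $\delta>0$ such that $2\delta R<r_0$ for all the cusps, and multiply $\alpha$ by $\delta$ throughout $W$. Remove the sets $\{r\geq2R\}$ from $W$, and the sets $\{r\leq\delta R\}$ from the open mapping tori. Identify $\{R<r<2R\}$ with $\{\delta R<r<2\delta R\}$ by $D_\delta$. By Fact~\ref{f.cusp}, the adapted structures agree on these overlaps. The resulting closed manifold is $M$.
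\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gluing}, except for transitivity]
We run the preceding construction, and have to check that the line field can be oriented. On the mapping tori, the collars and the filled bundles, we orient it by $\alpha\wedge\beta$. This is not affected by a simultaneous change of sign of $\alpha$ and $\beta$.

Fix co-orientations of the gluing tori. Using Lemma~\ref{l.collar}, choose the net of each collar so that $fg<0$ at its hole if the co-orientation points out of the collar, and $fg>0$ otherwise. The sign of $fg$ does not change when the circle action is reversed.

At a torus where the degeneracy slopes are equal, $fg$ has opposite signs at the two holes. The hypothesis of Lemma~\ref{l.sum} thus holds, possibly after changing the signs of both forms on one collar. So the orientation extends across the glued bundle. At a torus where the slopes are distinct, Fact~\ref{f.direction} shows that the two orientations match across $T\times[0,1]$, and that they agree with the chosen co-orientation. Proposition~\ref{p.hozoori} now gives the desired Anosov flow.
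\end{proof}

\subsection{Transitivity}
We use the fact that a torus transverse to an Anosov flow is incompressible \cite{Br1,Fe}. The following lemma is known (compare \cite{Fe}). We prove it with the growth argument of \cite{PT}.

\begin{lemma}\label{l.coorientation}
Let $T,T'$ be isotopic tori transverse to an Anosov flow on a closed orientable $3$-manifold. Then the isotopy matches their co-orientations by the flow.
\end{lemma}

\begin{proof}
Lift $T$ and $T'$ to the cover $T\times\RR$ associated with $\pi_1(T)$, where both separate the two ends. Let $E_+,E_+'$ be the closed sides into which the flow points, and $E_-,E_-'$ the other closed sides. Suppose that $E_+$ and $E_+'$ contain different ends. Then $E_+\cap E_+'$ is compact and forward invariant, while $E_-\cap E_-'$ is compact and backward invariant. Pushing a point of $T$ slightly forwards or backwards, we see that one of these two sets has non-empty interior. Reversing time if necessary, we may assume that it is $K=E_+\cap E_+'$.

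Take a strong unstable segment in $K$, and lift it to the universal cover, which is a $\ZZ^2$-cover of $T\times\RR$. Its image at time $t$ is joined to a fixed point by paths of length $O(t)$ lying over $K$. So it meets $O(t^2)$ of the lifts of finitely many foliation boxes covering $K$. By Novikov's theorem, the lifted weak stable foliation has no closed transversal. Hence the curve has bounded length in each box, and total length $O(t^2)$. But its length grows exponentially, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t.gluing}]
Assume that the pieces are hyperbolic and that the oriented dual graph is strongly connected. Suppose that the flow is not transitive. Then a regular level of a Lyapunov function is a non-empty union of transverse tori \cite{Br1}. With the co-orientation given by the flow, this union is null-homologous.

Each of these tori is incompressible, hence isotopic to a gluing torus, with the same co-orientation by Lemma~\ref{l.coorientation}. So a non-trivial sum of gluing tori, with non-negative coefficients, is null-homologous. By strong connectivity, there is a loop in $M$ which crosses every gluing torus and only crosses them positively. It has positive intersection with this sum, a contradiction.
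\end{proof}

\section{Passing to finite covers}\label{s.covers}

It remains to realize the hypotheses of Proposition~\ref{p.assembly} in a finite cover. We first treat each piece separately.

\begin{lemma}\label{l.covers}
A connected finite cover of a pseudo-Anosov exterior is a pseudo-Anosov exterior. Every pseudo-Anosov exterior has a cover of degree at most two all of whose filled tori have prong number $2$, and this property passes to further covers.
\end{lemma}

\begin{proof}
The complement of the lifted filling cores is a finite cover of the mapping torus. It is the mapping torus of a lift of a power of the monodromy, which is again fully punctured. Its prong curves are the lifts of the prong curves. The meridians of the filling solid tori lift homeomorphically, so they still meet the prong curves twice. This proves the first assertion.

A filled torus has prong number $1$ or $2$, and the prong number of a torus divides that of each of its lifts. The stable direction is orientable along a filling meridian, because this curve crosses two prongs. So the orientation cover of the stable direction extends to an unbranched cover of the exterior. In this cover all the prong numbers are even.
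\end{proof}

To realize covers of all the pieces simultaneously, we use the following result.

\begin{theorem}[Wilton--Zalesskii {\cite[Theorem A]{WZ}}]\label{t.WZ}
Let $M$ be a closed, orientable, irreducible $3$-manifold. The vertex groups and edge groups of its JSJ decomposition are closed in the profinite topology of $\pi_1(M)$, and this topology induces on them their full profinite topology.
\end{theorem}

In particular, suppose that a finite index subgroup is given in each vertex group and in each edge group. Then $\pi_1(M)$ has a finite index normal subgroup whose intersection with each of these groups lies in the given subgroup.

\begin{proof}[Proof of Theorem~\ref{t.virtual}]
By Lemma~\ref{l.covers}, the hypothesis passes to finite covers of $M$. We may thus assume that $M$ is orientable, and that its Seifert pieces are products $F\times\SS^1$ with $\chi(F)<0$. Indeed, the Seifert pieces become products in a cover given by Theorem~\ref{t.WZ}. After the pieces $T^2\times[0,1]$ are absorbed, the lifted decomposition is the JSJ decomposition of the cover; see \cite[Section 1.9]{AFW}. In particular, adjacent Seifert pieces have non-parallel fibers.

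The interior of such a surface $F$ has an ideal triangulation, so it is a finite cover of the modular orbifold. The same is true of the four-holed sphere. Hence some finite cover $F^\sharp$ of $F$ covers the four-holed sphere. For the piece $F\times\SS^1$, we select the cover $F^\sharp\times\SS^1$.

For a hyperbolic piece $Y$, we select a finite cover $Y^\sharp$ which is a pseudo-Anosov exterior whose filled tori have prong number $2$. Let $d$ be an upper bound for the degrees of the covers $Y^\sharp\to Y$. For each JSJ torus $T$, we select the subgroup $(4\cdot d!)\,\pi_1(T)$.

Let $M'\to M$ be a finite regular cover given by Theorem~\ref{t.WZ} for these choices. Each Seifert piece of $M'$ is a circle bundle over a finite cover of some $F^\sharp$, so it is of kind (S). Each hyperbolic piece $Y'$ of $M'$ covers some $Y^\sharp$. If a boundary torus $T'$ of $Y'$ covers the boundary torus $T^\sharp$ of $Y^\sharp$, then $\pi_1(T')\subset4\,\pi_1(T^\sharp)$. A prong curve of $T^\sharp$, of class $h$, has
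\[
[\pi_1(T^\sharp):\pi_1(T')+\ZZ h]
\]
lifts in $T'$, and this number is a multiple of $4$. Together with Lemma~\ref{l.covers}, this shows that $Y'$ is of kind (H).

By Proposition~\ref{p.assembly}, $M'$ has an adapted structure. By Proposition~\ref{p.hozoori}, $M'$ or a double cover of $M'$ carries an Anosov flow.
\end{proof}

\begin{addendum}\label{a.transitive}
Let $M$ be closed, orientable, and obtained by gluing hyperbolic pseudo-Anosov exteriors, with distinct degeneracy slopes on the two sides of each torus. Then a finite cover of $M$ carries a transitive Anosov flow.
\end{addendum}

\begin{proof}
Take for $Y^\sharp$ the covers given by Lemma~\ref{l.covers}. The edge groups are closed, and are proper subgroups of the vertex groups. So we can also require that each piece of $M'$ contains at least two lifts of each boundary torus of the piece which it covers.

Consider the edges of the dual graph of $M'$ lying over a given torus of $M$. They form one orbit of the deck group, and span a subgraph with no vertex of valence one. This subgraph contains a cycle, so each of these edges lies on a cycle. A connected graph in which every edge lies on a cycle has a strongly connected orientation. The degeneracy slopes remain distinct in $M'$, and Theorem~\ref{t.gluing} applies.
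\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.classification}]
The conditions are necessary by the results of \cite{PT} and \cite{Gh} recalled in the introduction. Conversely, Theorem~\ref{t.virtual} covers the non-geometric manifolds. A $\mathrm{Sol}$ manifold is finitely covered by the mapping torus of a linear Anosov map. A manifold modelled on $\widetilde{\mathrm{SL}_2}(\RR)$ is finitely covered by a circle bundle of Euler number $\pm1$ over a hyperbolic surface. This bundle covers the unit tangent bundle of the surface, and the geodesic flow lifts to it.
\end{proof}

\end{document}
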